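\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\def\cC{\mathcal C}
\def\cF{\mathcal F}
\def\cG{\mathcal G}
\def\cL{\mathcal L}
\def\cU{\mathcal U}
\def\cV{\mathcal V}
\def\PG{{\rm PG}}
\def\AG{{\rm AG}}
\def\GF{{\rm GF}}

\title{Unitals of $\PG(2,q^2)$ contained in varieties of low degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The only known unitals of $\PG(2,q^2)$ are the orthogonal Buekenhout--Metz
unitals, which lie on quadrics of $\AG(4,q)$, and the Buekenhout--Tits unitals,
which lie on hypersurfaces of degree $\sqrt{2q}+2$. Whether there are others is
a long-standing problem. We prove that there is an absolute constant $c>0$ such
that, for all large $q$ and in every characteristic, a unital is an orthogonal
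Buekenhout--Metz unital as soon as it is contained in a hypersurface of
$\AG(4,q)$ of degree at most $q^c$, or in an irreducible plane curve of degree
at most $q^{1+c}$.
\end{abstract}

\section{Introduction}

Many point sets of Galois geometry are defined by an incidence condition, while
their known examples are given by simple equations. A natural step towards a
classification is then to find all the examples of low degree. Bartoli and
Durante \cite{bd} took this step for ovoids of $Q(4,q)$, and ovoids of other
quadrics are treated in \cite{bdg,bdgt}. Here we take it for unitals.

A set $\cU$ of $q^3+1$ points of $\PG(2,q^2)$, $q=p^h$, is a {\em unital} if
every line contains $1$ or $q+1$ of its points. Lines of the first kind are
{\em tangents}. A point $P\in\cU$ is on a single tangent $t_P$, and any other
point is on $q+1$ tangents. So the tangents form a unital $\cU^*$ of the dual
plane.

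All known unitals of $\PG(2,q^2)$ come from the construction of Buekenhout
\cite{b} and Metz \cite{m}; see \cite{bae}. In the Bruck--Bose representation in
$\PG(4,q)$ they are cones over an ovoid which meet the hyperplane at infinity in
a line of the spread. If the ovoid is an elliptic quadric, the unital is an
{\em orthogonal Buekenhout--Metz unital}. The Hermitian curves are of this kind.
The Tits ovoid gives the {\em Buekenhout--Tits unitals}. The main open problem
on unitals of $\PG(2,q^2)$ is whether this list is complete.

An orthogonal Buekenhout--Metz unital lies on a plane curve of degree at most
$2q$. This curve is irreducible, except for the unitals of \cite{be,hs}, where
it splits into $q$ conics. The known converses concern curves and hypersurfaces
of very special type. Durante and Siciliano \cite{ds} showed that no other
unital is a union of conics. Hirschfeld, Storme, Thas and Voloch \cite{hstv}
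characterized the Hermitian curve among the curves of degree $q+1$ by its number
of points. An irreducible curve through a non-classical unital is known to have
degree greater than $2q-4$; see \cite{agk}. Barwick \cite{ba} proved that the
unitals of $\PG(2,q^2)$ which Buekenhout obtained from non-singular quadrics are
Hermitian. This leaves the following question.

{\em Can a new unital lie on a curve, or on a hypersurface, of moderately larger
degree?}

We show that it cannot, even if the degree is multiplied by a small power of $q$.

\begin{theorem}\label{th_1}
There is an absolute constant $C$ with the following property. Let $d\ge2$ and
$q>d^C$. Suppose that the affine points of a unital $\cU$ of $\PG(2,q^2)$, with
respect to some line at infinity, satisfy $G(x,y,x^q,y^q)=0$ for a non-zero
polynomial $G$ of degree at most $d$. Then $\cU$ is an orthogonal
Buekenhout--Metz unital.
\end{theorem}

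\begin{theorem}\label{th_2}
There is an absolute constant $C$ with the following property. If $d\ge2$ and
$q>d^C$, then every unital of $\PG(2,q^2)$ contained in an absolutely
irreducible plane curve of degree at most $dq$ is an orthogonal
Buekenhout--Metz unital.
\end{theorem}

The hypothesis of Theorem \ref{th_1} says that $\cU$ lies on a hypersurface of
$\AG(4,q)$ of degree at most $d$. This hypersurface may be reducible, and $\cU$
may be an arbitrary subset of it. The Buekenhout--Tits unitals satisfy the
hypothesis with $d=\sqrt{2q}+2$, so the theorem is best possible apart from the
value of $C$, which we do not compute. We do not settle the classification
without a bound on the degree. Also, Theorem \ref{th_2} concerns irreducible
curves, so it complements the theorem of \cite{ds} and does not contain it.

\section{Proof of Theorem \ref{th_1}}

Let $K$ be the algebraic closure of $\GF(q)$. We regard
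$\Pi=\PG(2,K)\times\PG(2,K)$ as a variety over $\GF(q)$ with Frobenius map
$\varphi(X_1,X_2)=(X_2^q,X_1^q)$. Its rational points are the pairs $(P,P^q)$,
and we identify them with the points $P$ of $\PG(2,q^2)$. The dual plane gives
$\Pi^*$ in the same way. An element $L=(L_1,L_2)$ of $\Pi^*$ is also viewed as
the surface $L_1\times L_2$ of $\Pi$; the rational ones are the lines of
$\PG(2,q^2)$. For a variety $Y$ mapping to $\Pi$, we write $Y_L$ for the preimage
of $L$. Irreducible always means irreducible over $K$.

Call a hypersurface $V$ of $\Pi$ {\em prime} if it is irreducible and defined
over $\GF(q)$. Its equation $\Phi(X_1,X_2)=0$ has bidegree $(e,e)$ with $e\ge1$,
so $V$ meets every $L$. Dually, a prime hypersurface $W$ of $\Pi^*$ has a member
through every point of $\Pi$. Hence a general $L\in W$ meets any given dense
open subset of $V$ in a non-empty curve. The two partial gradients of $\Phi$
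define the {\em Gauss map}
\[
\gamma_V=(\partial_1\Phi,\partial_2\Phi):V\dashrightarrow\Pi^*.
\]
It is defined at every smooth rational point, since there the two gradients are
conjugate up to a scalar.

We write $A\lesssim B$, $B\gtrsim A$ or $A=O(B)$ if $|A|\le d^{C'}B$ for an
absolute constant $C'$. A quantity is {\em negligible} if it is
$\lesssim q^{-c}$ for an absolute $c>0$. The constant $C$ is chosen last, so that
the negligible quantities which occur are smaller than those which are
$\gtrsim1$. {\em Almost all} means all but $\varepsilon q^3$, with $\varepsilon$
negligible.

A locally closed set, in a projective space of absolutely bounded dimension, is
{\em bounded} if its closure and its boundary have total degree $\lesssim1$. We
use two groups of known results.

{\bf (A)} Boundedness is preserved by a fixed number of products, Boolean
operations and projections, and by passing to components or to the loci where the
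fibres of a map have given dimension \cite{he}. A bounded variety of dimension
$n$ has $\lesssim q^n$ rational points. If it is irreducible, it has
$q^n+O(q^{n-1/2})$ of them when it is defined over $\GF(q)$, and
$\lesssim q^{n-1}$ otherwise \cite{cm}.

{\bf (B)} In \cite[Section 6]{qst} a {\em complexity} is attached to
$\ell$-adic complexes, $\ell\neq p$. On bounded varieties it has the following
properties. The constant sheaf has complexity $\lesssim1$. This bound is
preserved by direct summands, duals and tensor products, and by $\pi^*$ and
$R\pi_!$ when $\pi$ has bounded graph. It implies that ranks and Betti numbers
are $\lesssim1$. On an irreducible variety it also implies {\em generic
lissity}: the cohomology sheaves are lisse, of complexity $\lesssim1$, on a
smooth, dense, bounded open set.

Let $Z$ be a smooth irreducible bounded variety of dimension $n$ over $\GF(q)$.
A {\em bounded sheaf} on $Z$ is a lisse sheaf with finite monodromy and
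complexity $\lesssim1$. Its Frobenius traces give a complex function on the
rational points of $Z$. A {\em Galois function on $Z$} is a linear combination of
$\lesssim1$ such traces with coefficients $\lesssim1$; we extend it by zero
outside $Z$. Only geometrically irreducible sheaves are needed, since any other
irreducible summand has trace zero. Geometrically isomorphic ones have
proportional traces. By (B) and Deligne's theorem \cite{de}, the traces $t_i$ of
geometrically non-isomorphic ones satisfy
\begin{equation}\label{eq_orth}
q^{-n}\sum_{X\in Z}t_i(X)\overline{t_j(X)}=\delta_{ij}+O(q^{-1/2}).
\end{equation}
All such sums run over rational points. By (\ref{eq_orth}), a Galois function $g$
on $Z$ satisfies
\begin{equation}\label{eq_sup}
|g(P)|^2\lesssim q^{-n}\sum_{X\in Z}|g(X)|^2
\qquad\mbox{for every rational }P\in Z.
\end{equation}

For functions on the points, or on the lines, of $\PG(2,q^2)$ put
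$\langle g,g'\rangle=q^{-3}\sum g\overline{g'}$. We write $g\approx g'$ if
$\|g-g'\|$ is negligible. Let ${\rm av}(g)$ be the mean value of $g$, and put
\[
Rg(L)=q^{-1}\sum_{X\in L}\bigl(g(X)-{\rm av}(g)\bigr).
\]
The axioms of a projective plane show that $R$ is an isometry between the spaces
of functions of mean zero. Let $f$ and $f^*$ be the characteristic functions of
$\cU$ and $\cU^*$. Since $|L\cap\cU|=q+1-qf^*(L)$, we have
$Rf={\rm av}(f^*)-f^*$. So, if $g$ is supported on $\lesssim q^3$ points,
\begin{equation}\label{eq_dual}
\langle f^*,Rg\rangle=-\langle f,g\rangle+O(q^{-1}\|g\|).
\end{equation}

We may take the coefficients of $G$ in $\GF(q^2)$. Homogenize $G$, multiply it by
the equation of the line at infinity, and multiply the result by its conjugate.
This shows that $\cU$ lies on a bounded hypersurface $V_0$ of $\Pi$ defined over
$\GF(q)$. We shall prove that $\cU$ almost coincides with one component of $V_0$,
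then determine this component, and finally remove the word ``almost''.

\medskip
{\bf Step 1.} {\em Three lemmas on sections by lines.}

If $Y$ is irreducible, and finite and surjective over a prime hypersurface, then
$Y_L$ is irreducible for general $L\in\Pi^*$. This follows from Bertini's theorem
\cite[Theorem 6.3]{jo}, applied first to $L_1$ and then to $L_2$. The next lemma
describes what happens along a hypersurface of $\Pi^*$.

\begin{lemma}\label{lem_conn}
Let $Y$ be a normal irreducible variety, finite and surjective over a prime
hypersurface of $\Pi$, and let $W$ be a prime hypersurface of $\Pi^*$. For
general $L\in W$ the curve $Y_L$ is connected, and distinct components of $Y_L$
meet only at points lying over $\gamma_W(L)$.
\end{lemma}
\begin{proof}
The incident pairs $(y,L)\in Y\times\Pi^*$ form a bundle $B$ over $Y$ with fibre
$\PG(1,K)^2$. The map $B\to\Pi^*$ is projective, with irreducible general fibre.
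By Zariski's connectedness theorem all its fibres are connected.

Let $B'$ consist of the pairs in $B$ such that $L\in W$, $\gamma_W(L)$ is defined,
and $y$ does not lie over $\gamma_W(L)$. At such a pair the equation of $W$ has
non-zero derivative along the fibre of $B\to Y$. So $B'$ is smooth over $Y$, and
hence normal. The generic fibre of $B'\to W$ is therefore normal, and it remains
so over the separable closure of $K(W)$. There its components are disjoint, and a
purely inseparable extension does not change this.
\end{proof}

\begin{lemma}\label{lem_radon}
Let $g$ be a Galois function on a dense open subset $Z$ of a prime hypersurface
$V$. Let $Y$ be the normalization of $V$ in a connected Galois cover of $Z$, over
$K$, which trivializes the sheaves occurring in $g$.
\begin{enumerate}
\item[\rm(i)] $Rg\lesssim q^{-1/2}$ outside a bounded hypersurface of $\Pi^*$.
\item[\rm(ii)] Let $W$ be a bounded prime hypersurface of $\Pi^*$ such that $Y_L$
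is irreducible for general $L\in W$. Then $Rg\lesssim q^{-1/2}$ at almost all
rational points of $W$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $g$ is the trace of one sheaf $\cF$. Let $M$ be its space of
geometric coinvariants and $\tau$ the trace of Frobenius on $M$. Then
$\sum g=q^3\tau+O(q^{5/2})$. If $Z_L$ is a non-empty curve, there is a natural
surjection $H^2_c(Z_L,\cF)\to M(-1)$. It is bijective when $Y_L$ is irreducible,
because then $\cF$ has its full geometric monodromy on $Z_L$. By generic lissity
the two dimensions agree outside a bounded proper closed subset of $\Pi^*$, or of
$W$ in case (ii). For rational $L$ outside this subset, Deligne's theorem gives
$\sum_{X\in L}g(X)=q\tau+O(q^{1/2})$.
\end{proof}

We identify the Baer subplanes of $\PG(2,q^2)$ with those graphs of projectivities
in $\Pi$ which are defined over $\GF(q)$. Every tangent meets a Baer subplane $Z$,
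so counting incidences gives $(q+1)(q^2+q+1)-q|\cU\cap Z|\ge q^3+1$. This is the
familiar bound
\begin{equation}\label{eq_baer}
|\cU\cap Z|\le 2q+2.
\end{equation}

\begin{lemma}\label{lem_baer}
Let $Z\subset\Pi$ be an irreducible surface defined over $\GF(q)$. Suppose that
$Z_L$ is infinite for a family of $L$ of dimension at least $2$, or that $Z_L$ is
a single point for general $L$. Then $Z$ is a line or a Baer subplane.
\end{lemma}
\begin{proof}
The two projections of $Z$ are conjugate. If they are curves, $Z$ is their
product, and either hypothesis forces them to be lines. Otherwise both projections
$\pi_1,\pi_2$ of the normalization of $Z$ are generically finite. By Bertini's
theorem, $\pi_i$ pulls a general line back to $m$ times an irreducible curve, and
by symmetry $m$ does not depend on $i$.

We claim that $\pi_2$ maps the curve over a general $L_1$ onto a line $L_2$. This
is clear under the second hypothesis. Under the first, only finitely many curves
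are contracted by $\pi_1$ or $\pi_2$, and each lies on at most a one-dimensional
family of $L$. For the other members of the family, $L_1$ determines $L_2$ up to
finitely many choices. So a general $L_1$ occurs, and the claim follows.

The line $L_2$ determines $L_1$ up to finitely many choices, so it is general too.
Hence $\pi_1^*L_1=\pi_2^*L_2$. The two nets of divisors coincide, and $\pi_2$ is
$\pi_1$ followed by a projectivity.
\end{proof}

\medskip
{\bf Step 2.} {\em The unital is approximated by Galois functions.}

The next lemma is in the spirit of Tao's algebraic regularity lemma \cite{tao}.
Our incidence graph is sparse, and Baer subplanes need separate treatment.

\begin{lemma}\label{lem_struct}
Suppose that almost all points of a unital $\cU$ lie on a bounded hypersurface
$V$. Let $W$ be a bounded prime hypersurface of $\Pi^*$. Then $f^*1_W\approx g$
for a Galois function $g$ on a dense open subset of $W$.
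\end{lemma}
\begin{proof}
From the union of the prime components of $V$ remove the singular points of $V$
and the points whose whole pencil lies in $W$. From $W$ remove the $L$ contained
in $V$. This discards $\lesssim q^2$ rational points of $V$ and of $W$. Consider
the variety of incident pairs $(X,L)$ of what remains. Both its projections have
fibres of dimension at most $1$. For each four-dimensional component $I$ defined
over $\GF(q)$, put
\[
T_Iu(L)=q^{-1}\sum_{(X,L)\in I}u(X).
\]
The row and column sums of $T_I$ are $\lesssim1$. Only $\lesssim q^3$ rational
pairs fail to lie on exactly one $I$. The points of $\cU$ that were not retained
have negligible effect, since $\|R\|\le1$. So $qf^*(L)=q+1-|L\cap\cU|$ gives
\begin{equation}\label{eq_T}
f^*1_W\approx 1_W-\sum_IT_If.
\end{equation}
Say that a Baer subplane {\em belongs to $I$} if its three-dimensional variety of
flags lies in the closure of $I$. We distinguish two cases.

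{\bf Case 1.} {\em At least $q^{1/2}$ Baer subplanes belong to $I$.}

These subplanes are the rational points of a bounded variety. By (A) it contains
a bounded irreducible subvariety of positive dimension defined over $\GF(q)$. So
we can choose $q+O(q^{1/2})$ of them. Two distinct Baer subplanes share $O(q)$
flags. Hence the chosen ones cover $q^4+O(q^{7/2})$ flags, that is, all but
$O(q^{7/2})$ rational points of $I$. By (\ref{eq_baer}), only $O(q^{7/2})$ pairs
$(X,L)\in I$ have $X\in\cU$. Thus $T_If\approx0$.

{\bf Case 2.} {\em Fewer than $q^{1/2}$ Baer subplanes belong to $I$.}

Put $T=T_I$, and let $V'$ be the prime component of $V$ under $I$. A {\em path} is
a sequence $(L,X,L',X')$ with $(X,L),(X,L'),(X',L')\in I$. Then
\[
T^*TT^*u(X')=q^{-3}\sum_Ln(L,X')u(L),
\]
where $n(L,X')$ counts the rational paths with the given ends. The variety of
paths has dimension at most $6$. So there is a dense bounded open set
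$\Omega\subset W\times V'$ over which it has finite fibres, and on which $n$ is
the trace of a bounded sheaf $\cG$.

We show that only $O(q^{11/2})$ rational paths have their ends outside $\Omega$.
Those that are isolated in their fibre, or have $X=X'$, number $O(q^5)$. To count
the others, fix $X'$. The closure of the set of possible $X$ is bounded, of
dimension at most $2$. Since $X$ determines $L'$, the point $X$ lies on a curve in
$Z_L$, for some component $Z$ of this closure. There are four possibilities.
\begin{itemize}
\item $Z$ is not a surface defined over $\GF(q)$. Then it has $O(q)$ rational
points, and these give $O(q^2)$ paths.
\item $Z$ is such a surface, but not a Baer subplane. It is not a line, because
$L\not\subset V$. Lemma \ref{lem_baer} leaves $O(q)$ choices for $L$, and these
give $O(q^2)$ paths.
\item $Z$ is a Baer subplane not belonging to $I$. Then $(X,L)$ is one of its
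$O(q^2)$ flags in $I$.
\item $Z$ is a Baer subplane belonging to $I$.
\end{itemize}
Summed over $X'$, the first three give $O(q^5)$ paths. In the last one there are
$O(q^{7/2})$ flags $(X,L)$ altogether, each on $O(q^2)$ paths. This proves the
bound. If $u\lesssim1$, these paths therefore contribute to $T^*TT^*u$ a function
of negligible norm.

For each rational $X'$, write the trace of the restriction $\cG_{X'}$ to
$W\times\{X'\}$ as a sum of traces of geometrically irreducible bounded sheaves.
Such a sheaf $\cF$ occurs geometrically in $\cG_{X''}$ exactly when
$H^6_c(\cG_{X''}\otimes\cF^\vee)\ne0$, the cohomology being taken on their common
domain. By generic lissity this happens either for $O(q^2)$ rational points $X''$
of $V'$, or for all but $O(q^2)$. Call $\cF$ {\em rare} or {\em frequent}
accordingly. Since $\cG$ has rank $\lesssim1$, there are $\lesssim1$ geometric
classes of frequent sheaves.

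The rare traces, listed for all $X'$, form a family of $O(q^3)$ vectors $t$. By
(\ref{eq_orth}) its Gram matrix has absolute row sums $O(q^{5/2})$. Hence
$\sum_t|\langle u,t\rangle|^2\lesssim q^{5/2}\|u\|^2$. It follows that
$T^*TT^*u\approx0$ whenever $u\lesssim1$ is orthogonal to one trace from each
frequent class. H\"older's inequality, applied to the singular values of $T$, gives
$\|T^*u\|^3\le\|u\|^2\|T^*TT^*u\|$. So for such $u$ we also have $T^*u\approx0$.

Now choose one trace from the constant class, and one from each other class which
is frequent for some $I$ of Case 2. Let $g$ be the orthogonal projection of
$f^*1_W$ on their span, and put $u=f^*1_W-g$. By (\ref{eq_orth}), $g$ is a Galois
function on the common domain of these traces, and $u\lesssim1$. By
(\ref{eq_T}) and the two cases, $\|u\|^2=\langle f^*1_W,u\rangle$ is negligible.
\end{proof}

\begin{lemma}\label{lem_tan}
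Let $V$ be a bounded prime hypersurface, and suppose that $f1_V\approx g$ for a
Galois function $g$ on a dense open subset $Z$ of $V$. Then $t_P=\gamma_V(P)$ for
almost all $P\in\cU\cap V$. Moreover, $|\cU\cap V|/q^3$ is negligible or
$\gtrsim1$.
\end{lemma}
\begin{proof}
Almost all $P\in\cU\cap V$ lie in $Z$ and have $|g(P)|\ge1/2$. If there is one
such point, then $\|g\|\gtrsim1$ by (\ref{eq_sup}). This gives the last assertion.

Let $P$ be such a point with $t_P\ne\gamma_V(P)$. Then $V\cap t_P$ is a curve
which is smooth at $P$, so its component through $P$ is defined over $\GF(q)$.
Apply (\ref{eq_sup}) to the restriction of $g$ to the smooth part of this component
in $Z$. Since $P$ is the only point of $\cU$ on $t_P$, we get
\[
\sum_{X\in t_P\setminus\{P\}}|(g-f1_V)(X)|^2\gtrsim q.
\]
A point lies on at most $q+1$ tangents. So the number of these $P$ is
$\lesssim q^3\|g-f1_V\|^2$.
\end{proof}

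Both lemmas apply also to the dual unital.

\medskip
{\bf Step 3.} {\em The unital almost coincides with one prime hypersurface.}

\begin{lemma}\label{lem_dual}
Almost all tangents of $\cU$ lie on a bounded hypersurface of $\Pi^*$.
\end{lemma}
\begin{proof}
Some prime component of $V_0$ contains $\gtrsim q^3$ points of $\cU$. Let $t$ be
the characteristic function of its smooth part. By (\ref{eq_dual}),
$|\langle f^*,Rt\rangle|\gtrsim1$, while $\|Rt\|\lesssim1$. By Lemma
\ref{lem_radon}(i), some bounded prime hypersurface $W$ contains $\theta q^3$
tangents, with $\theta\gtrsim1$. Let $S\subset\cU$ be the set of their points of
contact.

By Lemma \ref{lem_struct}, $f^*1_W\approx g$ for a Galois function $g$. By Lemma
\ref{lem_tan}, $\gamma_W$ sends almost every tangent in $W$ to its point of
contact. These points are distinct, so $\gamma_W$ is generically finite onto a
bounded prime hypersurface. By generic lissity, the function
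$g'(X)=\sum_{\gamma_W(L)=X}g(L)$, restricted to a suitable dense open subset of
this hypersurface, is a Galois function. It satisfies $g'\approx1_S$.

Let $\Delta$ be the hypersurface given by Lemma \ref{lem_radon}(i) for $g'$.
Outside $\Delta$, the contribution to $\langle f^*,R1_S\rangle$ is negligible. By
the definition of $R$ we have $R1_S\ge-\theta$ everywhere. So (\ref{eq_dual})
gives
\[
\theta=\langle f,1_S\rangle\le\theta\,|\cU^*\cap\Delta|/q^3+\varepsilon
\]
with $\varepsilon$ negligible. Divide by $\theta$.
\end{proof}

\begin{proposition}\label{prop_one}
There are bounded prime hypersurfaces $V\subset\Pi$ and $W\subset\Pi^*$ with
$f\approx1_V$ and $f^*\approx1_W$. The maps $\gamma_V$ and $\gamma_W$ are mutually
inverse birational maps, and $t_P=\gamma_V(P)$ for almost all $P\in\cU$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem_dual} and the dual of Lemma \ref{lem_struct}, on each prime
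component $V_i$ of $V_0$ we have $f1_{V_i}\approx g_i$ with $g_i$ a Galois function.
By Lemma \ref{lem_tan}, almost all points of $\cU$ lie on components
$V_1,\dots,V_r$ for which $\theta_i=|\cU\cap V_i|/q^3\gtrsim1$, and
$t_P=\gamma_{V_i}(P)$ for almost all $P\in\cU\cap V_i$. The closure of the image of
$\gamma_{V_i}$ is therefore a bounded prime hypersurface $W_i$. Lemmas
\ref{lem_struct} and \ref{lem_tan}, applied to $W_i$, give $\gamma_{W_i}(t_P)=P$
for almost all these $P$. So $\gamma_{W_i}\gamma_{V_i}$ fixes $\gtrsim q^3$ rational
points, and by (A) it is the identity.

Suppose that $r\ge2$, and let $Y\to V_2$ be the cover attached to $g_2$ in Lemma
\ref{lem_radon}. For general $L\in W_1$, the point $\gamma_{W_1}(L)$ is general in
$V_1$, so it is not in $V_2$. By Lemma \ref{lem_conn}, $Y_L$ is irreducible. Hence
$Rg_2\lesssim q^{-1/2}$ at almost all rational points of $W_1$. But the tangents at
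the points of $\cU\cap V_1\setminus V_2$ miss $\cU\cap V_2$, so
$R(f1_{V_2})\le-\theta_2/2$ on them. This concerns $\gtrsim q^3$ points of $W_1$,
and contradicts $f1_{V_2}\approx g_2$.

So $r=1$. Since $V_1$ and $W_1$ have $q^3+O(q^{5/2})$ rational points, the
proposition follows.
\end{proof}

As every point is on at most $q+1$ tangents, $f\approx1_V$ implies that
\begin{equation}\label{eq_few}
\mbox{almost all tangents contain fewer than $q/2$ rational points of $V$.}
\end{equation}

\medskip
{\bf Step 4.} {\em The hypersurface $V$ is determined.}

\begin{proposition}\label{prop_deg}
Either $V$ has bidegree $(1,1)$, or it has bidegree $(2,2)$ and is singular along
a line of $\PG(2,q^2)$.
\end{proposition}
\begin{proof}
Let $(e,e)$ be the bidegree of $V$, let $L\in W$ be general, and put
$P=\gamma_W(L)$. Take affine coordinates $(x_i,y_i)$ in the two factors, with $P$ at
the origin and $L_i$ given by $y_i=0$. After scaling, the equation of $V$ has linear
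part $y_1+y_2$. Let $Q(x_1,x_2)$ be its quadratic part on $L$. The map $\gamma_V$
gives lines with slopes $m_i=-\Phi_{x_i}/\Phi_{y_i}$ and intercepts $y_i-m_ix_i$. So
the kernel of its differential at $P$ is the radical of the polar form of $Q$. As
$\gamma_V$ is birational, this kernel is zero. Hence $V_L$ has an ordinary node at
$P$, in every characteristic.

Apply Lemma \ref{lem_conn} to the normalization $Y$ of $V$. Every component of $V_L$
passes through $P$, so $V_L$ is reduced and has at most two components. By (A) and
generic lissity, $V_L$ is reduced, with the generic number of components, for all $L$
outside a bounded proper closed subset of $W$. By (\ref{eq_few}), for almost all
rational $L\in W$ no component is defined over $\GF(q)$. So there are two components
$C_1,C_2$, and almost always $\varphi$ interchanges them. The sign character of the
monodromy on the components is therefore geometrically trivial, by (\ref{eq_orth}).
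Thus they can be labelled consistently over a dense open subset of $W$.

Since $\varphi$ interchanges the two factors, $C_1$ has degrees $a,b$ over $L_1,L_2$,
and $C_2$ has degrees $b,a$, where $a+b=e$. If $ab=0$, then $C_1$ is a fibre of a
projection and $e=1$. Assume from now on that $a,b\ge1$.

Fix a general $L_1$. Let $\Gamma$ be a component of the plane curve
$\{L_2:(L_1,L_2)\in W\}$, and let $\delta$ be its degree. Suppose that $\Gamma$ is
a pencil with centre $X_2$. Then the second coordinate of $\gamma_W$ equals $X_2$
along $\Gamma$. The first coordinate is not constant, as $\gamma_W$ is birational.
So $L_1\times\{X_2\}\subset V_L$, contrary to $ab\ne0$. Hence $\delta\ge2$, and a
general $L_2\in\Gamma$ avoids any given finite set of points.

Let $H$ be the minimal resolution of the irreducible surface
$V\cap(L_1\times\PG(2,K))$, with projections $\pi_1:H\to L_1$ and
$\pi_2:H\to\PG(2,K)$. Since $L_1$ is general and $\partial_1\Phi\not\equiv0$ on $V$,
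the map $\pi_2$ is separable of degree $e$. A general $L_2\in\Gamma$ avoids the images
of the contracted curves, so $\pi_2^*L_2=C_1+C_2$, where we use the same names for the
strict transforms. The map $H\to V$ factors through $Y$. By Lemma \ref{lem_conn}, the
two curves meet on $H$ only at the node $P$. Thus
\[
C_1C_2=1,\qquad C_1^2=b-1,\qquad C_2^2=a-1 .
\]

A general point of $\PG(2,K)$ is on $\delta$ lines of $\Gamma$, and has $e$ preimages,
at which $\pi_2$ is \'etale. Each of the $\delta$ corresponding curves $C_1$ contains
$b$ of these preimages. Two of the curves meet only there, and transversally, so they
share $C_1^2=b-1$ of them. The preimages are general points of $H$, so each is on the
same number $\delta b/e$ of the curves. Counting the intersections of one curve with
the others gives
\[
(\delta-1)(b-1)=b(\delta b/e-1),\qquad\mbox{that is,}\qquad\delta(e-ab)=e.
\]
Hence $ab<a+b$, and we may assume that $b=1$ and $a=e-1$. Then $C_1\cong L_2$ and
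$C_2\cong L_1$.

Let $\Sigma$ be a fibre of $\pi_1$, so that $\Sigma^2=0$, $\Sigma C_1=e-1$ and
$\Sigma C_2=1$. The divisor
\[
D=\Sigma-\bigl(1-(e-1)(e-2)\bigr)C_1-(e-1)C_2
\]
is orthogonal to $C_1$ and $C_2$, and $D^2=e(e-1)(e-3)$. The Hodge index theorem
gives $e\le3$. If $e=3$, it also shows that $\Sigma$ is numerically equivalent to
$2C_2-C_1$. Adjunction on $C_1$ and $C_2$ then gives $K_H\Sigma=-6+2=-4$. But
$\pi_1$ has the section $C_2$, so its general fibre is integral
\cite[Chapter 7]{bad} and $K_H\Sigma\ge-2$. Therefore $e=2$.

Now $C_1$ and $C_2$ have bidegree $(1,1)$ on $L$. Besides $P$ they have a second common
point, which is singular on $V$ by Lemma \ref{lem_conn}. Since $\delta\ge2$, a general
$L\in W$ avoids any given curve of $\Pi$. It also avoids any given fibre of either
projection. So the singular locus of $V$ contains an irreducible surface $Z$ with both
projections non-constant. Such a surface meets every $L\in\Pi^*$. For general
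$L\in\Pi^*$, the curve $V_L$ is reduced and irreducible of arithmetic genus $1$, so it
has at most one singular point. Hence $Z$ is unique, is defined over $\GF(q)$, and meets
a general $L$ in one point. By Lemma \ref{lem_baer} it is a line or a Baer subplane.

In the latter case we may take $Z$ to be the diagonal. Let $X=(X_1,X_2)\in V$ be general,
and let $l$ be the line $X_1X_2$. On $l\times l$ the form $\Phi$ has bidegree $(2,2)$,
vanishes doubly on the diagonal, and vanishes at $X$. So $l\times l\subset V$. Then
$\gamma_V(X)=(l,l)$ does not meet $V$ in a curve, a contradiction.
\end{proof}

\begin{proposition}\label{prop_bm}
There is an orthogonal Buekenhout--Metz unital $\cU_0$ with $f\approx1_{\cU_0}$. All
its tangents, with at most one exception, lie on $W$.
\end{proposition}
\begin{proof}
If $V$ has bidegree $(1,1)$, it is defined by a Hermitian form. The form is
non-degenerate since $\gamma_V$ is birational, and $\cU_0$ is its Hermitian curve.

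Otherwise take the singular line as the line at infinity. Then the affine part of $V$ is
a quadric $Q+\lambda+\kappa=0$ of $\AG(4,q)=\GF(q^2)^2$, with $Q$ a quadratic form over
$\GF(q)$, $\lambda$ linear and $\kappa$ constant. The line $\gamma_V(P)$ meets it in the
set $Q(X-P)=0$. By (\ref{eq_few}), $Q$ is anisotropic on the direction of almost every
tangent. At most $q+1$ tangents have a given direction. So the zero set of $Q$ in
$\PG(3,q)$ meets only a negligible proportion of the spread lines.

Suppose that this zero set has at least $q^2+1$ points. Then it contains at least three
spread lines. Write $Q=A+A^q+B$, with $A$ a binary quadratic form over $\GF(q^2)$ and $B$
Hermitian. If $Q(sv)=0$ for all $s\in\GF(q^2)$, then $A(v)=0$. So $A=0$, and $V$ has
bidegree $(1,1)$, a contradiction. By the classification of quadrics, $Q$ is therefore an
anisotropic form of rank $2$. Let $N$ be its two-dimensional radical.

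If $\lambda$ vanished on $N$, the tangent hyperplane at any smooth point $P$ would be
parallel to $N$. The direction of $\gamma_V(P)$ would then meet $N$ non-trivially, which
is false for almost all $P$. So $N_0=N\cap\ker\lambda$ has dimension $1$. The quadric is a
cone with vertex $N_0$ over an elliptic quadric, and it meets the hyperplane at infinity
in the line $N$.

Let $M$ be the spread line through $N_0$, and suppose that $M\ne N$. Then $M/N_0$ is a
point at infinity which is not on the elliptic quadric, so it is on $(q^2-q)/2$ secants.
These give $(q^2-q)/2$ parallel lines of $\AG(2,q^2)$, each with $2q$ points of $V$. This
contradicts $f\approx1_V$. So $M=N$, and the cone is an orthogonal Buekenhout--Metz unital
$\cU_0$. At an affine point $P$ of $\cU_0$, the line $\gamma_V(P)$ has direction different
from $N$, so it is the tangent of $\cU_0$ at $P$.
\end{proof}

\medskip
{\bf Step 5.} {\em The unitals $\cU$ and $\cU_0$ are equal.}

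Put $S=\cU\setminus\cU_0$ and $S^*=\cU_0^*\setminus\cU^*$. As $R$ is an isometry,
$|S^*|=|S|$, so $|S^*|/q^3$ is negligible. Suppose that $S$ is not empty. Every point of
$S$ is on at least $q$ lines of $S^*$, and every line of $S^*$ has at least $q$ points of
$S$. In particular $|S|>q^2-q$.

The hypersurface $V_0$ has $O(q^3)$ rational points, so it contains only $O(q)$ rational
lines. These have $O(q^2)$ incidences with $S$. Dually, only $O(q)$ rational points have
their whole pencil in $W$. So there is a point $X\in S$ whose pencil is not contained in
$W$, and which is on at least $q/2$ lines of $S^*\cap W$ not contained in $V_0$.

The curves $V_0\cap L$, with $X\in L\in W$ and $L\not\subset V_0$, lie in a bounded variety
of dimension at most $2$. This variety contains at least $q(q-1)/2$ points of $S$. Hence
some bounded irreducible surface $Z$, defined over $\GF(q)$, contains $\gtrsim q^2$ points
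of $S$. It is not a line, and by (\ref{eq_baer}) it is not a Baer subplane.

There are $\gtrsim q^3$ incidences between $S\cap Z$ and $S^*$. By Lemma \ref{lem_baer},
only $O(q)$ rational lines meet $Z$ in a curve, and they account for $O(q^2)$ incidences.
The other lines of $S^*$ account for $O(|S^*|)$. This is a contradiction. So $\cU=\cU_0$,
and Theorem \ref{th_1} is proved.

\section{Proof of Theorem \ref{th_2}}

We keep the notation $\lesssim$. Theorem \ref{th_2} follows from Theorem \ref{th_1} and the
next proposition, in which unitals play no role.

\begin{proposition}\label{prop_curve}
Let $\cC$ be an absolutely irreducible plane curve of degree $n\le dq$ with at least $q^3$
points in $\PG(2,q^2)$. If $q$ exceeds a sufficiently large absolute power of $d$, then
$G(x,y,x^q,y^q)=0$ on $\cC$ for a non-zero polynomial $G$ of degree $\lesssim1$.
\end{proposition}

By B\'ezout's theorem, $\cC$ is defined over $\GF(q^2)$ and $n\ge q/2$. Let $F$ be its
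function field over $\GF(q^2)$. Its non-singular model has genus $g\le n^2/2$ and at least
$q^3/2$ rational points.

We recall some facts from the theory of St\"ohr and Voloch \cite{sv}. Let $E$ be an effective
divisor, and let $\cV$ be a subspace of dimension $s+1$ of the Riemann--Roch space $\cL(E)$,
both defined over $\GF(q^2)$. The {\em orders} $\epsilon_0<\dots<\epsilon_s$ of $\cV$ are the
orders of vanishing of its elements at a general point. They form the termwise smallest
sequence for which the Wronskian $\det(D^{(\epsilon_i)}f_j)$ of Hasse derivatives of a basis
is non-zero. This Wronskian defines an effective divisor of degree
$(2g-2)\sum\epsilon_i+(s+1)\deg E$. If $\epsilon$ is an order and
$p\nmid\binom{\epsilon}{\epsilon'}$, then $\epsilon'$ is an order. For $s\ge1$, the
St\"ohr--Voloch bound implies
\begin{equation}\label{eq_sv}
q^3/2\le 2g\epsilon_s+(q^2/s+1)\deg E.
\end{equation}
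Finally, if $r$ is a power of $p$, a basis of $\cV$ is linearly independent over the field
$F^r$ of $r$-th powers exactly when all orders are less than $r$ \cite{gv}.

Put $\mu=q/(8d^2)$, so that $2g\mu\le q^3/8$.

\begin{lemma}\label{lem_orders}
If $\deg E\le q^3/8$, then at most $1+4\deg E/q$ orders of $\cV$ are at most $\mu$. Moreover,
$\dim\cL(E)\lesssim(1+\deg E/q)^2$.
\end{lemma}
\begin{proof}
Let $\epsilon_j\le\mu$ with $j\ge1$. Some $j+1$ elements of a rational basis have non-zero
Wronskian for $\epsilon_0,\dots,\epsilon_j$. Apply (\ref{eq_sv}) to their span. This gives
$q^3/4\le q^2\deg E/j$, which is the first assertion.

Hence vanishing to order greater than $\mu$ at a general point imposes at most $1+4\deg E/q$
conditions on $\cL(E)$. No non-zero element does so at $1+\lfloor\deg E/\mu\rfloor$ general
points. So $\dim\cL(E)\le(1+\deg E/\mu)(1+4\deg E/q)$.
\end{proof}

Now put $m=8d$, and let $\cV$ be the space of polynomials in $x,y$ of degree at most $m$. Since
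$m<n$, its dimension on $\cC$ is $\binom{m+2}{2}>1+4md$.

\begin{lemma}\label{lem_gap}
The space $\cV$ has an order greater than $m^2$. The least such order $r$ is a power of $p$, and
$\mu/m<r\le mn$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem_orders}, $\cV$ has an order greater than $\mu$. So, at a general point $P$ of
$\cC$, some irreducible curve $\Gamma_0$ of degree at most $m$ has intersection multiplicity
$I_P(\Gamma_0,\cC)>\mu/m$. Let $\Gamma$ be a curve of degree at most $m$ not containing
$\Gamma_0$. Since $\cC$ is smooth at $P$,
\[
\min\{I_P(\Gamma,\cC),I_P(\Gamma_0,\cC)\}\le I_P(\Gamma,\Gamma_0)\le m^2.
\]
As $\mu/m>2m^2$, every order is at most $m^2$ or greater than $\mu/m$. If $r$ were not a power
of $p$, splitting its $p$-adic digits would write it as a sum of two smaller orders. Then
$r\le2m^2$, which is impossible. The upper bound is B\'ezout's theorem.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_curve}]
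Give $x^iy^j$ the weight $(m+1)i+(m+2)j$, and list the monomials $M_1,M_2,\dots$ of $\cV$ by
increasing weight. Their weights are distinct and their degrees do not decrease. Since $r$ is an
order, they are dependent over $F^r$. Take the first relation
\begin{equation}\label{eq_rel}
M_{s+1}=z_1^rM_1+\dots+z_s^rM_s,\qquad z_i\in F.
\end{equation}
The orders of the span of $M_1,\dots,M_s$ are less than $r$ and are orders of $\cV$. So they are
at most $m^2$, and the Wronskian divisor $B$ of this span has degree $\lesssim q^2$.

At any place, multiply (\ref{eq_rel}) by a local equation of $m$ times the divisor at infinity, so
that the monomials become regular. Apply the Hasse derivatives of these orders with respect to a
local parameter. They are $F^r$-linear, so Cramer's rule expresses $z_i^r$ as a regular function
divided by a local equation of $B$. Thus the poles of all the $z_i^r$ are bounded by $B$. Since
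$r\gtrsim q$, there is an effective rational divisor $E$ with
\[
x,y,z_1,\dots,z_s\in\cL(E),\qquad\deg E\lesssim q.
\]

Let $k\le q$ be a positive integer. Consider the products $A\cdot A'^{\,r}$, where $A$ and $A'$ are
monomials in $x,y$ of degree at most $k$. There are at least $k^4/4$ pairs $(A,A')$. Use
(\ref{eq_rel}) repeatedly to remove from $A$ all monomials divisible by $M_{s+1}$. Each substitution
lowers the weight and does not raise the degree. So $A$ becomes a combination of the monomials of
degree at most $k$ not divisible by $M_{s+1}$, of which there are at most $m(k+1)$. The coefficients
are $r$-th powers of polynomials in the $z_i$ of degree at most $(m+2)k$. By Lemma \ref{lem_orders},
all the products therefore lie in a space of dimension at most
\[
m(k+1)\dim\cL\bigl((m+3)kE\bigr)\lesssim k^3.
\]
So for some $k\lesssim1$ they are linearly dependent. That is, $G_0(x,y,x^r,y^r)=0$ on $\cC$ for a
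non-zero polynomial $G_0$ of degree $\lesssim1$.

By Lemma \ref{lem_gap}, both $r/q$ and $q/r$ are $\lesssim1$. If $r\ge q$, take
$G(x,y,u,v)=G_0(x,y,u^{r/q},v^{r/q})$. If $r<q$, raise the relation to the power $q/r$, which is a
power of $p$. In both cases we obtain the required polynomial.
\end{proof}

\end{document}
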